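\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\title{Baire strategies in the Banach-Mazur game and forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\force}{\Vdash}
\newcommand{\seq}[1]{{\langle#1\rangle}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\MAc}{\mathrm{MA}^{+\omega_1}(\text{$\omega_1$-closed})}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{abstract}
Yoshinobu proved that a poset preserves $\PFA$ if the second player can win the $*$-variation of the Banach-Mazur game while seeing only her opponent's last move and the number of the turn. We prove that she may see the whole history, provided that her strategy is regular in the sense of Baire category. The new class contains a poset forcing a fragment of $\square_{\omega_1}$ which no poset of the old class can force over a model of $\PFA^{+\omega_1}$. The analogous theorem for measure is false, even for strategies which extract a single bit from the history. We also show that no game closure property, and in fact no $\Sigma_2$ property, characterizes the posets preserving $\PFA$.
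\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A common way to show that a combinatorial principle is consistent with a forcing axiom is to force the principle over a model of the axiom, and to check that the axiom survives. This has led to a series of preservation theorems. An argument of Larson \cite{larson} shows that $\omega_2$-directed closed forcing preserves $\mathrm{MM}$ and $\PFA$, and K\"onig and Yoshinobu \cite{ky04} proved that $\omega_2$-closedness suffices for $\PFA$. An $(\omega_1+1)$-strategically closed poset, however, can force $\square_{\omega_1}$, which contradicts $\PFA$ by Todorcevic \cite{todorcevic}.

Yoshinobu \cite{y13, y17} found intermediate classes by limiting what the second player may remember. In the $*$-variation of the Banach-Mazur game, the moves of the first player are countable sets of conditions $A_0\subseteq A_1\subseteq\cdots$. A poset is {\it $*$-operationally closed\/} if the second player has a winning strategy whose $\xi$-th move depends only on $\xi$ and $A_\xi$.

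\begin{thm}[Yoshinobu \cite{y17}]\label{thm:old}
Every $*$-operationally closed poset preserves $\PFA$.
\end{thm}

Later Cox \cite{cox} isolated a general scheme behind theorems of this kind, which reduces them to the construction of a suitable auxiliary forcing. K\"onig and Yoshinobu \cite{ky25} showed that Theorem \ref{thm:old} becomes false after a small change of the rules in favor of the second player. To our knowledge, Theorem \ref{thm:old} has remained the strongest preservation theorem for $\PFA$ in terms of a game closure property.

Is it really the loss of memory that protects $\PFA$? We show that the second player may have perfect recall, as long as she uses it in a regular way. Give the set of possible moves the discrete topology, and the set of histories of a given length the product topology. We call a strategy {\it Baire\/} if, whenever a family of histories is continuously parametrized by a Polish space, its answers on some nonmeager Borel set of parameters have a common extension. This includes all strategies which are Baire measurable along such families. A poset is {\it Baire-strategically closed\/} if the second player has a winning Baire strategy. Our main result is the following.

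\begin{thm}\label{thm:main}
Every Baire-strategically closed poset preserves $\PFA$.
\end{thm}

Theorem \ref{thm:old} is the case of a strategy which reads only the last coordinate of the history. Already strategies reading two coordinates give something new: we use one to force a fragment of $\square_{\omega_1}$ which fails in every $*$-operationally closed extension of a model of $\PFA^{+\omega_1}$ (Theorem \ref{thm:strict}).

Both words in ``nonmeager Borel'' are needed. In any model of $\PFA$ we construct a poset which destroys $\PFA$, although the second player has a winning strategy which is universally measurable and uses only one bit of information besides the last move (Theorem \ref{thm:measure}). So a bound on the amount of memory does not by itself protect $\PFA$, and category cannot be replaced by measure.

One would ultimately like a game closure property which is also necessary for the preservation of $\PFA$. Ours is not, and we prove that there is none. Whether a strategically closed poset of size $\aleph_2$ preserves $\PFA$ can differ between two models of $\PFA$ which agree up to an arbitrarily large rank (Theorem \ref{thm:nonlocal}).

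Baire strategies are defined in \S\ref{sec:baire}, and Theorem \ref{thm:main} is proved in \S\ref{sec:pres}. The three complementary results occupy \S\ref{sec:sep}, \S\ref{sec:measure} and \S\ref{sec:local}.

Posets on which games are played are separative and have a greatest element. For a set $A$ of conditions, $b\leq A$ means that $b$ is a common extension of $A$, and $\bigwedge A\leq b$ means that every common extension of $A$ extends $b$. We write $S^2_1$ for $\{\alpha<\omega_2\mid\mathrm{cf}\,\alpha=\omega_1\}$. A sequence of ordinals is {\it normal\/} if it is strictly increasing and continuous. We fix a surjection $\xi\mapsto\seq{(\xi)_0,(\xi)_1}$ from $\omega_1$ onto $\omega_1\times\omega_1$ with $(\xi)_0\leq\xi$.

Two standard lemmata will be used throughout. For $N\prec H_\chi$ and a poset $\QQ\in N$, an {\it $(N,\QQ)$-generic filter\/} is a filter on $\QQ\cap N$ meeting every dense subset of $\QQ$ which belongs to $N$. Such a filter contains each condition in $N$ which is compatible with all of its members. An {\it $\aleph_1$-model\/} is a model $W\prec H_\chi$ of size $\aleph_1$ with $\omega_1\subseteq W$, and $\delta_W$ denotes the ordinal $W\cap\omega_2$.

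\begin{dfn}
For $B\subseteq\omega_2$, $\PFA(B)$ is the following statement. For every proper $\QQ$, every $q\in\QQ$, every sufficiently large regular $\chi$ and every $x\in H_\chi$, there are an $\aleph_1$-model $W\prec H_\chi$ with $\QQ,x\in W$ and $\delta_W\in B$, and a $(W,\QQ)$-generic filter containing $q$.
\end{dfn}

\begin{lma}[Woodin; see {\cite[Lemma 4.1]{vw}}]\label{lma:woodin}
$\PFA$ is equivalent to $\PFA(\omega_2)$.
\end{lma}

If $F$ is a $(W,\PP*\dot\QQ)$-generic filter, then the set $F_\PP$ of its first coordinates is a $(W,\PP)$-generic filter.

\begin{lma}\label{lma:lift}
Let $\chi$ be sufficiently large, $W\prec H_\chi$, and $F$ a $(W,\PP*\dot\QQ)$-generic filter. If $G\supseteq F_\PP$ is $\PP$-generic over $V$, then $W[G]\prec H_\chi^{V[G]}$ has the same ordinals as $W$, and $\{\dot q_G\mid\seq{p,\dot q}\in F\}$ generates a $(W[G],\dot\QQ_G)$-generic filter.
\end{lma}

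\begin{proof}
The assertions on $W[G]$ are standard, since $G\cap W$ meets every dense subset of $\PP$ in $W$. The displayed set is directed because $F$ is. Each dense subset of $\dot\QQ_G$ in $W[G]$ has a name $\dot D\in W$ which is forced to be dense, and $F$ meets $\{\seq{p,\dot q}\mid p\force\dot q\in\dot D\}$.
\end{proof}

Thus, to prove that $\PP$ forces $\PFA$, it suffices to do the following. Given $p\in\PP$, a name $\dot\QQ$ for a proper poset and an $\omega_1$-sequence of names for dense subsets of $\dot\QQ$, find an $\aleph_1$-model $W$ containing these objects and a $(W,\PP*\dot\QQ)$-generic filter $F$ such that $F_\PP$ contains $p$ and has a common extension.

\section{Baire strategies}\label{sec:baire}

Let $\PP^*$ be the set of nonempty, at most countable subsets of $\PP$ which have a common extension. In the game $G^*(\PP)$ of \cite{y17}, Player I builds a $\subseteq$-increasing sequence of sets $A_\xi\in\PP^*$ for $\xi<\omega_1$, taking unions at limits. Player II answers each $A_\xi$ with some $b_\xi\leq A_\xi$, and Player I must then ensure $\bigwedge A_{\xi+1}\leq b_\xi$. Player II wins if, at every limit stage $\leq\omega_1$, the union of the preceding sets has a common extension. We use the following terminology.

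\begin{dfn}
A {\it $*$-strategy\/} for $\PP$ is a function $\sigma$ on $\bigcup_{\xi<\omega_1}(\PP^*)^{\xi+1}$ such that $\sigma(\seq{A_\eta\mid\eta\leq\xi})\leq A_\xi$. A {\it $\sigma$-play\/} is a (weakly) $\subseteq$-increasing continuous sequence $\seq{A_\eta\mid\eta<\gamma}$ in $\PP^*$, where $\gamma\leq\omega_1$, such that
$$
\bigwedge A_{\xi+1}\leq\sigma(\seq{A_\eta\mid\eta\leq\xi})\quad\text{whenever $\xi+1<\gamma$.}
$$
We call $\sigma$ {\it safe\/} if the union of every $\sigma$-play of countable limit length has a common extension, and {\it winning\/} if this holds for length $\omega_1$ as well.
\end{dfn}

A poset with a winning $*$-strategy is $(\omega_1+1)$-strategically closed, and hence adds no new $\omega_1$-sequences of ground model sets.

\begin{dfn}\label{dfn:baire}
Give $\PP^*$ the discrete topology and $(\PP^*)^{\xi+1}$ the product topology. A {\it family\/} is a continuous map $\varphi:Z\to(\PP^*)^{\xi+1}$, where $Z$ is a nonempty Polish space and $\xi<\omega_1$.

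A $*$-strategy $\sigma$ is {\it Baire\/} if for every family $\varphi$ whose values are $\sigma$-plays, there is a nonmeager Borel set $U\subseteq Z$ such that $\{\sigma(\varphi(z))\mid z\in U\}$ has a common extension. $\PP$ is {\it Baire-strategically closed\/} if it has a winning Baire $*$-strategy.
\end{dfn}

\begin{lma}\label{lma:examples}
A $*$-strategy $\sigma$ is Baire in each of the following cases.
\begin{enumerate}[(1)]
\item For each $\xi$, the restriction of $\sigma$ to $(\PP^*)^{\xi+1}$ depends on only finitely many coordinates.
\item For each family $\varphi$ and each $Y\subseteq\PP$, the set $(\sigma\circ\varphi)^{-1}(Y)$ has the Baire property.
\end{enumerate}
In particular, every $*$-operationally closed poset is Baire-strategically closed.
\end{lma}

\begin{proof}
In case (1), $\sigma\circ\varphi$ is locally constant. For (2) we use the theorem of \cite{bcgr} that any partition of a nonempty Polish space into meager sets has a subfamily whose union lacks the Baire property. It shows that some fiber of $\sigma\circ\varphi$ is nonmeager. This fiber has the Baire property, so it contains a nonmeager Borel set.
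\end{proof}

\begin{lma}\label{lma:generic}
Let $\sigma$ be safe, and let $M\prec H_\theta$ be countable with $\PP,\sigma\in M$. Then every $p\in\PP\cap M$ belongs to an $(M,\PP)$-generic filter $A\in\PP^*$.
\end{lma}

\begin{proof}
List the dense sets in $M$ as $\seq{D_n\mid n<\omega}$. Let $p_0=p$ and $A_n=\{p_0,\ldots,p_n\}$, where $p_{n+1}\in D_n\cap M$ extends $\sigma(\seq{A_0,\ldots,A_n})$. The $A_n$'s form a $\sigma$-play, so the $p_n$'s have a common extension. Let $A$ be the filter on $\PP\cap M$ which they generate.
\end{proof}

\section{Preservation of $\PFA$}\label{sec:pres}

We prove the following statement, whose full generality will be needed in \S\ref{sec:local}. By Lemmata \ref{lma:woodin} and \ref{lma:lift}, Theorem \ref{thm:main} follows by taking $B=\omega_2$ and $\sigma$ winning.

\begin{thm}\label{thm:play}
Assume $\PFA(B)$. Let $\sigma$ be a safe Baire $*$-strategy for $\PP$, let $p^*\in\PP$, and let $\dot\QQ$ be a $\PP$-name for a proper poset. Then for all sufficiently large regular $\chi$ and all $x\in H_\chi$, there are an $\aleph_1$-model $W\prec H_\chi$ and a $(W,\PP*\dot\QQ)$-generic filter $F$ such that
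\begin{enumerate}[(1)]
\item $x\in W$, $\delta_W\in B$ and $p^*\in F_\PP$, and
\item $F_\PP$ is the union of a $\sigma$-play of length $\omega_1$ whose entries belong to $W$.
\end{enumerate}
\end{thm}

As in \cite{y13, y17} and in the scheme of \cite{cox}, we follow $\PP*\dot\QQ$ by a forcing which adds a play through the generic filter on $\PP$. In \cite{y17} this is done by countable initial segments, and the proof relies on knowing the answer of Player II at a limit stage before the history is chosen. We use instead finite chains of models, in the style of Todorcevic \cite{todorcevic}, with labels which ensure continuity as the decorations of Neeman \cite{neeman} do. The conditions below a given model then form a countable poset, so the history below it is a Cohen generic object. The new point is to require, recursively at each model, that the finite part of the condition below it already force a bound for the answer of $\sigma$.

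For a countable poset $\RR$, let $Z(\RR)$ be the set of filters $k$ on $\RR$ such that each $r\in\RR\setminus k$ is incompatible with some member of $k$. It is a $G_\delta$ subset of $2^\RR$, hence Polish. The sets $[r]=\{k\in Z(\RR)\mid r\in k\}$ are nonempty and form a base. A subset of $Z(\RR)$ is comeager if and only if, for some countable collection of dense subsets of $\RR$, it contains every filter meeting all of them.

Fix $\PP$, $\sigma$ and $\dot\QQ$ as in the theorem, and a regular $\theta$ with $\mathcal{P}(\PP),\sigma\in H_\theta$.

\begin{dfn}
A {\it node\/} is a pair $u=\seq{M_u,A_u}$ such that $M_u\prec H_\theta$ is countable, $A_u\in\PP^*$ and $A_u\subseteq M_u$. Let $u<v$ if $u\in M_v$ and $A_u\subseteq A_v$.

A {\it labelled chain\/} is a function $r$ from a finite $<$-chain of nodes to finite subsets of $\PP$, such that $r(u)\subseteq A_v$ whenever $u<v$ are in $\dom r$. Put $L(r)=\bigcup\{r(u)\mid u\in\dom r\}$. Let $r'\leq r$ if $\dom r'\supseteq\dom r$ and $r'(u)\supseteq r(u)$ for all $u\in\dom r$. We say $r$ {\it lies below\/} a node $v$ if $L(r)\subseteq A_v$ and $u<v$ for all $u\in\dom r$. For $v\in\dom r$, $r\restrict v$ is the restriction of $r$ to the nodes $u<v$.
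\end{dfn}

The relation $<$ is transitive, and $u<v$ implies $M_u\cap\omega_1<M_v\cap\omega_1$. So every chain of nodes is well-ordered in type at most $\omega_1$. For a directed set $k$ of labelled chains, let $C(k)$ be the chain $\bigcup\{\dom r\mid r\in k\}$. Every labelled chain lying below $v$ belongs to $M_v$, so there are only countably many of them.

\begin{dfn}\label{dfn:secure}
We make the following definitions by recursion on $M_v\cap\omega_1$.
\begin{enumerate}[(a)]
\item $\RR_v$ is the poset of labelled chains $r$ lying below $v$ such that
\begin{equation}\label{eq:valid}
\begin{split}
&\text{for each $u\in\dom r$, $r\restrict u$ belongs to $\RR_u$}\\
&\text{and secures some member of $r(u)$ at $u$.}
\end{split}
\end{equation}
\item For a filter $k$ on $\RR_v$, $s_v(k)$ is the sequence which lists the sets $A_u$ for $u\in C(k)$ in the order of $C(k)$, and then ends with $A_v$.
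\item $r\in\RR_v$ {\it secures\/} $b\in\PP$ at $v$ if $b\leq\sigma(s_v(k))$ for all $k\in[r]\subseteq Z(\RR_v)$ outside a meager set.
\end{enumerate}
Let $\RR$ be the poset of all labelled chains satisfying (\ref{eq:valid}).
\end{dfn}

Note that $\emptyset\in\RR_v$. If $r$ secures $b$ at $v$, then so does every extension of $r$ in $\RR_v$, and $b\leq A_v$. Therefore
\begin{equation}\label{eq:below}
\text{if $r\in\RR$ and $p\leq L(r)$, then $p\leq A_u$ for all $u\in\dom r$.}
\end{equation}

\begin{lma}\label{lma:amalgam}
Let $r\in\RR$, $v\in\dom r$, and let $t\leq r\restrict v$ be in $\RR_v$. Then
$$
t\oplus r:=t\cup(r\setminus(r\restrict v))
$$
is a common extension of $t$ and $r$ in $\RR$, and $L(t\oplus r)\subseteq A_v\cup L(r)$. If $r\in\RR_w$, then $t\oplus r\in\RR_w$.
\end{lma}

\begin{proof}
Since $t$ lies below $v$, it lies below every node above $v$. So $t\oplus r$ is a labelled chain, and only (\ref{eq:valid}) needs proof. It is clear for $u\in\dom t$. For the remaining nodes $u$, argue by induction: $(t\oplus r)\restrict u$ belongs to $\RR_u$ by the induction hypothesis and extends $r\restrict u$, so it secures at $u$ whatever $r\restrict u$ does.
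\end{proof}

For each node $u$ and each $b\in\PP$, fix a countable collection $\mathcal{D}_{u,b}$ of dense subsets of $\RR_u$ such that every filter $k$ on $\RR_u$ meeting all of them satisfies:
\begin{enumerate}[(i)]
\item If $C(k)$ is nonempty and has no largest node, then $A_u=\bigcup\{A_{u'}\mid u'\in C(k)\}$.
\item If some member of $k$ secures $b$ at $u$, then $b\leq\sigma(s_u(k))$.
\end{enumerate}
We can arrange (ii) because it holds on a comeager subset of $Z(\RR_u)$. Item (i) is vacuous if $\RR_u=\{\emptyset\}$. Otherwise $\{r\in\RR_u\mid a\in L(r)\}$ is dense for each $a\in A_u$, since $a$ can be added to the label of the largest node, and meeting these sets gives (i).

Call a directed set $k\subseteq\RR$ {\it good\/} if for all $r\in k$, $u\in\dom r$, $b\in r(u)$ and $D\in\mathcal{D}_{u,b}$, there is $r'\in k$ with $u\in\dom r'$ and $r'\restrict u\in D$.

\begin{lma}\label{lma:good}
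If $k$ is good, then $\seq{A_u\mid u\in C(k)}$ is a $\sigma$-play. Moreover, the answer of $\sigma$ at each $u\in C(k)$ has an extension in $L(r)$ for some $r\in k$.
\end{lma}

\begin{proof}
Let $u\in C(k)$, and let $k_u$ be the filter on $\RR_u$ generated by $\{r\restrict u\mid r\in k,\ u\in\dom r\}$. Then $s_u(k_u)$ is the initial segment of our sequence up to and including $u$. Choose $r\in k$ with $u\in\dom r$, and $b\in r(u)$ secured by $r\restrict u$. The filter $k_u$ meets all members of $\mathcal{D}_{u,b}$. Hence (i) gives continuity at $u$, and (ii) gives $b\leq\sigma(s_u(k_u))$. Since $k$ is directed, $b\in A_{u'}$ for every later $u'\in C(k)$, and so $\bigwedge A_{u'}\leq\sigma(s_u(k_u))$.
\end{proof}

The next lemma is the only place where we use that $\sigma$ is Baire.

\begin{lma}\label{lma:secure}
For every node $v$, every $r\in\RR_v$ has an extension in $\RR_v$ which secures some $b\in\PP$ at $v$.
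\end{lma}

\begin{proof}
Goodness of a filter on $\RR_v$ consists of countably many requirements, each of which is met generically by Lemma \ref{lma:amalgam}. So comeager many $k\in Z(\RR_v)$ are good and satisfy (i) with $u=v$. For these $k$, the sequence $s_v(k)$ is a $\sigma$-play by Lemma \ref{lma:good}. Here the last entry $A_v$ is legal by the second assertion of that lemma if $C(k)$ has a largest node, by (i) if $C(k)$ has limit order type, and trivially if $C(k)=\emptyset$.

The order type of $C(k)$ is at most $M_v\cap\omega_1$. For nodes $u\in M_v$ and $\eta\leq M_v\cap\omega_1$, the sets
$$
\{k\mid\text{$u$ is the $\eta$-th node of $C(k)$}\}\quad\text{and}\quad\{k\mid\text{$C(k)$ has order type $\eta$}\}
$$
are Borel, by induction on $\eta$. There are countably many of them, so they are all relatively open in some dense $G_\delta$ set. We can therefore find a set $Z$, which is a dense $G_\delta$ subset of a nonempty open subset of $[r]$, such that $s_v\restrict Z$ is a continuous map into the $\sigma$-plays of one fixed length.

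Since $\sigma$ is Baire, there are a nonmeager Borel $U\subseteq Z$ and $b\in\PP$ with $b\leq\sigma(s_v(k))$ for all $k\in U$. The set $U$ is comeager in $[t]$ for some $t\leq r$, and this $t$ secures $b$ at $v$.
\end{proof}

\begin{lma}\label{lma:top}
Let $M\prec H_\theta$ be countable with $\PP,\sigma\in M$. Let $r\in\RR\cap M$, and let $p\in\PP\cap M$ satisfy $p\leq L(r)$. Let $A\in\PP^*$ be an $(M,\PP)$-generic filter containing $p$, and put $v=\seq{M,A}$. Then $r\in\RR_v$. Moreover, there are $r^+\leq r$ in $\RR$ and $b\in\PP$ such that $v\in\dom r^+$ and $b\leq A\cup L(r^+)$.
\end{lma}

\begin{proof}
The sets $L(r)$ and $A_u$ for $u\in\dom r$ are subsets of $M$, and $p$ is a common extension of them by (\ref{eq:below}). So they are subsets of $A$, and $r\in\RR_v$. By Lemma \ref{lma:secure}, some $t\leq r$ in $\RR_v$ secures some $b$ at $v$. Let $r^+=t\cup\{\seq{v,\{b\}}\}$, and note that $b\leq A$ and $L(t)\subseteq A$.
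\end{proof}

Now let
$$
\bS=\{\seq{p,\dot q,r}\mid\seq{p,\dot q}\in\PP*\dot\QQ,\ r\in\RR,\ p\leq L(r)\},
$$
with the order inherited from $(\PP*\dot\QQ)\times\RR$.

\begin{lma}\label{lma:proper}
$\bS$ is proper.
\end{lma}

\begin{proof}
Let $\chi$ be large, let $N\prec H_\chi$ be countable and contain the objects defined so far, and let $\seq{p,\dot q,r}\in\bS\cap N$. Put $M=N\cap H_\theta$. Choose $A\ni p$ by Lemma \ref{lma:generic}, and $v$, $r^+$, $b$ by Lemma \ref{lma:top}. As $b\leq A$, the condition $b$ is $(N,\PP)$-generic. Since $\dot\QQ$ is forced to be proper, there is $\dot q^+$ such that $\seq{b,\dot q^+}$ is an $(N,\PP*\dot\QQ)$-generic extension of $\seq{p,\dot q}$. We show that $\seq{b,\dot q^+,r^+}$ is $(N,\bS)$-generic.

Let $\seq{p_1,\dot q_1,r_1}$ extend it, and let $D\in N$ be dense in $\bS$. Put $t=r_1\restrict v$. Then $t\in N$, and $L(t)$ is a finite subset of $A$, so there is $a\in A$ with $a\leq L(t)$. The set
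$$
E=\{\seq{p',\dot q'}\mid\seq{p',\dot q',t'}\in D\text{ for some }t'\leq t\}
$$
belongs to $N$ and is dense below $\seq{a,1}$. Since $\seq{p_1,\dot q_1}$ is $(N,\PP*\dot\QQ)$-generic and extends $\seq{a,1}$, it has a common extension $\seq{p_2,\dot q_2}$ with some $\seq{p',\dot q'}\in E\cap N$. Choose $t'\leq t$ in $N$ with $\seq{p',\dot q',t'}\in D$.

Since $p_2\leq b\leq A$, the condition $p'$ is compatible with all members of $A$, and hence $p'\in A$. So $t'\in\RR_v$ by the first assertion of Lemma \ref{lma:top}. By Lemma \ref{lma:amalgam}, $\seq{p_2,\dot q_2,t'\oplus r_1}$ belongs to $\bS$. It extends both $\seq{p_1,\dot q_1,r_1}$ and $\seq{p',\dot q',t'}\in D\cap N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:play}]
Apply $\PFA(B)$ to $\bS$. We obtain an $\aleph_1$-model $W$ with $\delta_W\in B$ which contains $x$ and the objects above, including the map $\seq{u,b}\mapsto\mathcal{D}_{u,b}$, and a $(W,\bS)$-generic filter $F^*$ containing $\seq{p^*,1,\emptyset}$. The first two coordinates of a condition in $\bS$ can be strengthened freely. So those of $F^*$ generate a $(W,\PP*\dot\QQ)$-generic filter $F$, and (1) holds. Let $k\subseteq W$ be the directed set of third coordinates of $F^*$.

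Suppose $\seq{p,\dot q,r}\in\bS$, $u\in\dom r$, and $D$ is dense in $\RR_u$. If $t\in D$ extends $r\restrict u$, then $\seq{p,\dot q,t\oplus r}\in\bS$ by (\ref{eq:below}) and Lemma \ref{lma:amalgam}. As $\mathcal{D}_{u,b}\subseteq W$ whenever $u,b\in W$, genericity of $F^*$ shows that $k$ is good. Hence $\seq{A_u\mid u\in C(k)}$ is a $\sigma$-play, and its entries are in $W$. Each $A_u$ is a subset of $W$, and thus of $F_\PP$ by (\ref{eq:below}).

Conversely, let $a\in F_\PP$ and $\xi<\omega_1$. By Lemmata \ref{lma:generic} and \ref{lma:top}, any condition of $\bS$ whose first coordinate extends $a$ has an extension containing a node $v$ with $a\in A_v$ and $\xi\in M_v$. So $C(k)$ contains such a node. Therefore the play has length $\omega_1$ and its union is $F_\PP$.
\end{proof}

\section{Operations versus Baire strategies: the Stationary Enumeration Property}\label{sec:sep}

To separate Theorem \ref{thm:main} from Theorem \ref{thm:old} we use the following principle.

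\begin{dfn}
$\SEP$ (the {\it stationary enumeration property\/}) states that there are a partition $\seq{S_i\mid i<\omega_1}$ of $\omega_1$ into stationary sets and a function $f$ on $\omega_2$ with $f(\alpha)<2+\alpha$, such that every $\beta\in S^2_1$ satisfies:
\begin{enumerate}
\item[$(*)_\beta$] There are a normal cofinal $a:\omega_1\to\beta$ and a surjection $e:\omega_1\to\beta$ such that $f(a(\xi))=e(i)$ whenever $\xi\in S_i$.
\end{enumerate}
\end{dfn}

Fix a partition into stationary sets with $\min S_i\geq i$. Let $\PP_\SEP$ consist of the functions $f$ with $\dom f\in\omega_2$ and $f(\alpha)<2+\alpha$ which satisfy $(*)_\beta$ for all $\beta\in S^2_1$ with $\beta\leq\dom f$. It is ordered by end-extension.

\begin{lma}\label{lma:sep}
$\PP_\SEP$ is Baire-strategically closed and forces $\SEP$.
\end{lma}

\begin{proof}
The union of a countable chain of conditions is a condition. Fix surjections $e_\alpha:\omega_1\to2+\alpha$ for $\alpha<\omega_2$. Given $\seq{A_\eta\mid\eta\leq\xi}$, write $a(\eta)=\dom\bigcup A_\eta$. If $\xi\in S_i$, let $\sigma$ extend $\bigcup A_\xi$ by the single value
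$$
e(i):=e_{a((i)_0)}((i)_1).
$$
(If $a((i)_0)>a(\xi)$, which does not happen in a play, use the value $0$.) This strategy is safe. It reads at most two coordinates, so it is Baire. In a $\sigma$-play of length $\omega_1$, the function $a$ is normal, and $a$ and $e$ witness $(*)_\beta$ for $\beta=\sup_\xi a(\xi)$. So $\sigma$ is winning.

The poset is non-atomic and adds no $\omega_1$-sequences. Hence the generic function has domain $\omega_2$, and it witnesses $\SEP$.
\end{proof}

Thus $\SEP$ is consistent with $\PFA$. It is also a consequence of $\square_{\omega_1}$, because $\square_{\omega_1}$ implies $\mathrm{MA}_{\omega_2}$ for $(\omega_1+1)$-strategically closed posets \cite{iy}.

Recall that $\MAc$ is the forcing axiom for countably closed posets and $\aleph_1$ dense sets, where the filter must also interpret $\aleph_1$ given names for stationary subsets of $\omega_1$ as stationary sets. It is a fragment of $\PFA^{+\omega_1}$, which holds in the standard model of $\PFA$.

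\begin{thm}\label{thm:strict}
Assume $\MAc$. Then every $*$-operationally closed poset forces $\neg\SEP$. In particular, $\PP_\SEP$ is not forcing equivalent to any $*$-operationally closed poset.
\end{thm}

\begin{proof}
Let $\tau$ be a winning $*$-strategy for $\PP$ whose values have the form $\tau(\xi,A_\xi)$. Suppose that $p_0$ forces $\seq{S_i\mid i<\omega_1}$ and $\dot f$ to witness $\SEP$. We may take the partition to be in $V$.

We use the poset of plays from \cite[\S5]{y17}, with ordinals attached. Let $\TT$ consist of the empty sequence and all $t=\seq{\seq{A_\eta,\alpha_\eta}\mid\eta\leq\xi}$, where $\xi<\omega_1$, the $A_\eta$'s form a $\tau$-play and the $\alpha_\eta$'s form a normal sequence in $\omega_2$. Ordered by end-extension, $\TT$ is countably closed. Put $\pi(t)=\tau(\xi,A_\xi)$ and $\pi(\emptyset)=1_\PP$. Then $\pi:\TT\to\PP$ is a projection, since for $p\leq\pi(t)$ the play can be continued by $A_\xi\cup\{p\}$. So we may regard $\dot f$ as a $\TT$-name. Let $\dot\alpha_\xi$ name the $\xi$-th generic ordinal.

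\medskip\noindent
\underline{Claim} There are $p\leq p_0$ and $\gamma<\omega_2$ such that every $t\in\TT$ with $\pi(t)\leq p$ forces each of the sets $\dot T_i=\{\xi\in S_i\mid\dot f(\dot\alpha_\xi)<\gamma\}$ to be stationary.

\begin{proof}[Proof of Claim]
Let $\theta$ be large, and let $G\ni p_0$ be $\PP$-generic. For countable $N\prec H_\theta^V$ write $\nu_N=N\cap\omega_1$ and $\beta_N=\sup(N\cap\omega_2)$. In $V[G]$, let $\mathcal{T}_i$ be the set of those $N$ for which $\nu_N\in S_i$, $N\cap G\in\PP^*$ is an $(N,\PP)$-generic filter, and $\tau(\nu_N,N\cap G)\in G$.

This set is stationary. Indeed, take in $V$ a condition $p'$ and a name $\dot h$ for a function from $[H_\theta^V]^{<\omega}$ to $H^V_\theta$. Choose a countable $N'\prec H_\chi$, for large $\chi$, which contains all these objects and has $\nu=N'\cap\omega_1\in S_i$. By Lemma \ref{lma:generic} there is an $(N',\PP)$-generic filter $A\in\PP^*$ containing $p'$. Then $\tau(\nu,A)$ extends $p'$ and forces that $N'\cap H_\theta^V$ belongs to $\mathcal{T}_i$ and is closed under $\dot h$.

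For $N\in\mathcal{T}_i$, the ordinal $\dot f_G(\beta_N)$ is below some member of $N\cap\omega_2$. By pressing down and the regularity of $\omega_2$, there is $\gamma<\omega_2$ such that, for every $i$, stationarily many $N\in\mathcal{T}_i$ satisfy $\dot f_G(\beta_N)<\gamma$. Let $p\leq p_0$ force this.

Back in $V$, let $\pi(t)\leq p$, $i<\omega_1$, and let $\dot C\in H_\theta$ be a $\TT$-name for a club in $\omega_1$. There are $b\leq\pi(t)$, a model $N$ containing $\TT,\pi,t,\dot C$, and a set $A$, such that $b$ forces $N\in\mathcal{T}_i$, $N\cap\dot G=A$ and $\dot f(\beta_N)<\gamma$. Then $\pi(t)\in A$ and $b\leq\tau(\nu_N,A)$.

Since $\pi$ is a projection and $A$ is generic over $N$, we can build $t=t_0\geq t_1\geq\cdots$ in $N$ which meets all dense subsets of $\TT$ in $N$ and has $\pi(t_n)\in A$ for all $n$. Its union has length $\nu_N$, and its ordinals are cofinal in $\beta_N$. Its sets $A_\eta$ are subsets of $A$. They cover $A$, because for $a\in A$ it is dense that either $a$ belongs to the last set of $t'$ or $a\perp\pi(t')$. So we may append $\seq{A,\beta_N}$ and then $\seq{A\cup\{b\},\beta_N+1}$. The resulting extension of $t$ forces $\nu_N\in\dot C\cap\dot T_i$.
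\end{proof}

Apply $\MAc$ to $\TT$ below $\seq{\seq{\{p\},\gamma}}$. We get a filter whose union is a sequence $\seq{\seq{A_\xi,\alpha_\xi}\mid\xi<\omega_1}$, and which interprets each $\dot T_i$ as a stationary set $T_i\subseteq S_i$. Let $q$ be a common extension of $\bigcup_\xi A_\xi$. It extends $\pi(t)$ for every $t$ in the filter. As $\pi$ is a projection, $q\force_\PP\dot f(\alpha_\xi)<\gamma$ for all $\xi\in\bigcup_iT_i$.

Force with $\PP$ below $q$, and let $a$ and $e$ witness $(*)_\beta$ for $\beta=\sup_\xi\alpha_\xi>\gamma$. The club $\{\xi\mid a(\xi)=\alpha_\xi\}$ meets every $T_i$. Hence $e(i)<\gamma$ for every $i$, contradicting the surjectivity of $e$.
\end{proof}

\section{Category versus measure: destroying $\PFA$ with one bit}\label{sec:measure}

\begin{thm}\label{thm:measure}
Assume $\PFA$. There is a poset $\PP$ which forces $\neg\PFA$ and has a winning $*$-strategy $\sigma$ with the following properties.
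\begin{enumerate}[(1)]
\item For each $A\in\PP^*$, $\sigma$ takes at most two values on the sequences ending with $A$.
\item For each family $\varphi$, the map $\sigma\circ\varphi$ has countable range and universally measurable fibers.
\end{enumerate}
\end{thm}

By (2), $\sigma\circ\varphi$ is constant on a nonmeager set. For each Borel probability measure, it is also constant on a compact set of positive measure. So Theorem \ref{thm:main} fails if in Definition \ref{dfn:baire} we either omit ``Borel'' or replace category by measure.

We use three known consequences of $\PFA$. First, $2^{\aleph_1}=\aleph_2$ (Todorcevic and Velickovic; see \cite{velickovic}). Second, a tree of height $\omega_1$ and size $\aleph_1$ has at most $\aleph_1$ uncountable branches \cite{baumgartner}. Third, for a Borel probability measure on a Polish space, a union of $\aleph_1$ measurable sets is measurable \cite{ms}.

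Fix an enumeration $\vec x=\seq{x_\alpha\mid\alpha<\omega_2}$ of $H_{\omega_2}$, and put $X_\delta=\{x_\alpha\mid\alpha<\delta\}$.

\begin{dfn}
A {\it slalom\/} is a function $K$ from a countable ordinal to $[\omega_2]^{<\omega}$. It {\it covers\/} a countable sequence $a:\eta\to\omega_2$ if $\eta\leq\dom K$ and $a(\zeta)\in K(\zeta)$ for all $\zeta<\eta$. Let $\rk(a)$ be the least $\alpha$ such that $x_\alpha$ is a slalom covering $a$. An ordinal $\delta\in S^2_1$ is {\it tame\/} if there is a normal cofinal $a:\omega_1\to\delta$ with $\rk(a\restrict\eta)<\delta$ for all $\eta<\omega_1$.
\end{dfn}

The next lemma strengthens the theorem of Foreman and Todorcevic that $\PFA$ refutes the approachability property at $\omega_2$ (see \cite{ky04}). Its proof is an application of Todorcevic's side condition method.

\begin{lma}\label{lma:tame}
$\PFA$ implies that stationarily many $\delta\in S^2_1$ are not tame.
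\end{lma}

\begin{proof}
For countable $M\prec H_{\omega_3}$ put $y(M)=\seq{M\cap\omega_1,\sup(M\cap\omega_2)}$. A slalom $K$ {\it hits\/} a pair $\seq{\nu,\beta}$ if $\nu\in\dom K$ and $\beta\in K(\nu)$. Let $\QQ$ consist of the triples $q=\seq{\mathcal{M}^q,d^q,\mathcal{K}^q}$ such that
\begin{enumerate}[(a)]
\item $\mathcal{M}^q$ is a finite $\in$-chain of countable elementary submodels of $H_{\omega_3}$,
\item $d^q:\mathcal{M}^q\to[H_{\omega_3}]^{<\omega}$, and $d^q(M)\subseteq M'$ whenever $M\in M'$ are in $\mathcal{M}^q$, and
\item $\mathcal{K}^q$ is a finite set of slaloms.
\end{enumerate}
Let $r\leq q$ if $\mathcal{M}^r\supseteq\mathcal{M}^q$, $\mathcal{K}^r\supseteq\mathcal{K}^q$, $d^r(M)\supseteq d^q(M)$ for $M\in\mathcal{M}^q$, and no $K\in\mathcal{K}^q$ hits $y(M)$ for any $M\in\mathcal{M}^r\setminus\mathcal{M}^q$.

\medskip\noindent
\underline{Claim} $\QQ$ is proper.

\begin{proof}[Proof of Claim]
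Let $N\prec H_\chi$ be countable with $\QQ,q\in N$. Adding $M_0=N\cap H_{\omega_3}$ to $q$, with $d(M_0)=\emptyset$, gives an extension $q^+$ of $q$. Let $D\in N$ be dense, and let $r\leq q^+$ belong to $D$. We find a member of $D\cap N$ compatible with $r$.

List $\mathcal{M}^r\setminus N$ as $M_0\in\cdots\in M_{n-1}$. Call $r'\in D$ a {\it copy\/} if its chain consists of $\mathcal{M}^r\cap N$ followed by $n$ models $M'_0\in\cdots\in M'_{n-1}$, and $d^{r'}$ agrees with $d^r$ on $\mathcal{M}^r\cap N$. Let $Y_n$ be the set of tuples $\seq{y(M'_j)\mid j<n}$ arising from copies. For $j<n$, let $Y_j$ be the set of $j$-tuples having $\aleph_2$ many one-step extensions in $Y_{j+1}$. All these sets belong to $N\cap H_{\omega_3}=M_0$.

By downward induction on $j$, we have $\seq{y(M_l)\mid l<j}\in Y_j$. Indeed, the set of pairs which extend this tuple to a member of $Y_{j+1}$ belongs to $M_j$ and contains $y(M_j)$. So its second coordinates are unbounded in $\omega_2$. In particular the empty tuple is in $Y_0$.

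If $s\in Y_j\cap N$ and $j<n$, then there is $\nu\in N\cap\omega_1$ such that $\seq{\nu,\beta}$ extends $s$ to a member of $Y_{j+1}$ for infinitely many $\beta\in N$. Only finitely many of these pairs are hit by members of $\mathcal{K}^r$. In $n$ steps we thus obtain a tuple in $Y_n\cap N$ none of whose entries is hit by a member of $\mathcal{K}^r$. Let $r'\in N$ be a copy giving this tuple. The slaloms of $r'$ have domain less than $N\cap\omega_1$, so they hit no $y(M_j)$. Therefore the coordinatewise union of $r$ and $r'$ is a common extension of them.
\end{proof}

Given a club $E\subseteq\omega_2$, take an $\aleph_1$-model $W$ containing $\vec x$ and $E$, and a $(W,\QQ)$-generic filter. Then $\delta=\delta_W\in E$ and $X_\delta\subseteq W$. The models occurring in the filter form an $\in$-chain $\seq{N_\xi\mid\xi<\omega_1}$ with union $W\cap H_{\omega_3}$.

This chain is continuous. For let $\xi$ be a limit and $z\in N_\xi$. Any condition containing $N_\xi$ and some earlier model can be extended by adding $z$ to $d(M)$, where $M$ is the predecessor of $N_\xi$ in its chain. By genericity this happens in the filter with $M=N_\eta$ for some $\eta<\xi$, and then $z\in N_{\eta+1}$.

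It follows that $\xi\mapsto\sup(N_\xi\cap\omega_2)$ is normal and cofinal in $\delta$. Suppose $a$ witnesses that $\delta$ is tame. Then $y(N_\xi)=\seq{\xi,a(\xi)}$ for club many $\xi$, so some slalom $K\in X_\delta$ hits infinitely many of the pairs $y(N_\xi)$. But $K\in\mathcal{K}^q$ for some $q$ in the filter, and so $K$ can hit $y(N_\xi)$ only if $N_\xi\in\mathcal{M}^q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
For $\delta\in S^2_1$ let
$$
B_\delta=\{y\in{}^\delta2\mid y\restrict\alpha\in X_\delta\text{ for all }\alpha<\delta\}.
$$
Restricted to a cofinal set of levels of type $\omega_1$, the members of $B_\delta$ are branches of a tree of size at most $\aleph_1$. So $|B_\delta|\leq\aleph_1$. This is the observation behind Baumgartner's proof of $\diamondsuit(S^2_1)$ from $\PFA$. For $\rho<\omega_2$, let $\seq{y^\rho_i\mid i<\omega_1}$ enumerate $\{\emptyset\}\cup\bigcup\{B_\delta\mid\delta\in S^2_1,\ \delta\leq\rho\}$.

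Let $\PP$ be the set of $p\in{}^{<\omega_2}2$ such that $p\restrict\delta\notin B_\delta$ for every non-tame $\delta\in S^2_1$ with $\delta\leq\dom p$, ordered by end-extension. Unions of countable chains are conditions. Given $\seq{A_\eta\mid\eta\leq\xi}$, put
$$
a(\eta)=\dom\bigcup A_\eta,\qquad\rho=\rk(a\restrict(\xi)_0),\qquad y=y^\rho_{(\xi)_1}.
$$
Let $\sigma$ extend $\bigcup A_\xi$ by one bit, namely $1-y(a(\xi))$ if $a(\xi)\in\dom y$, and $0$ otherwise. Then $\sigma$ is safe and satisfies (1).

To see that $\sigma$ is winning, take a $\sigma$-play of length $\omega_1$, and let $p$ be the union of all conditions occurring in it. Then $a$ is normal and cofinal in $\delta=\dom p$. If $p\notin\PP$, then $\delta$ is not tame and $p\in B_\delta$. So $\rho=\rk(a\restrict\eta)\geq\delta$ for some $\eta$, and $p=y^\rho_i$ for some $i$. At a stage $\xi$ with $\seq{(\xi)_0,(\xi)_1}=\seq{\eta,i}$, the strategy made $p(a(\xi))\neq y^\rho_i(a(\xi))$, which is absurd.

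For (2), let $\varphi:Z\to(\PP^*)^{\xi+1}$ be a family. Its last coordinate takes countably many values, and hence so does $\sigma\circ\varphi$. Every Borel probability measure on $Z$ concentrates on a countable union of compact sets. So in checking measurability we may assume that $Z$ is compact. Then each coordinate of $\varphi$ takes finitely many values. Writing $a_z$ for the sequence $a\restrict(\xi)_0$ computed from $\varphi(z)$, we see that one slalom covers all the $a_z$. Thus $z\mapsto\rk(a_z)$ takes at most $\aleph_1$ values.

The set $Z_\alpha$ of those $z$ for which $x_\alpha$ is a slalom covering $a_z$ is closed. Hence $\{z\mid\rk(a_z)=\alpha\}=Z_\alpha\setminus\bigcup_{\alpha'<\alpha}Z_{\alpha'}$ is measurable. Since $\sigma(\varphi(z))$ is determined by $\rk(a_z)$ and the last coordinate of $\varphi(z)$, each fiber of $\sigma\circ\varphi$ is a union of at most $\aleph_1$ measurable sets. This proves (2).

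Finally let $G$ be $\PP$-generic. No $\omega_1$-sequences are added, so $\vec x$ still enumerates $H_{\omega_2}$ and the same ordinals are tame. As $\PP$ is non-atomic, $y=\bigcup G$ has domain $\omega_2$. For club many $\delta$ we have $y\restrict\alpha\in X_\delta$ for all $\alpha<\delta$, and every such $\delta\in S^2_1$ is tame by the definition of $\PP$. By Lemma \ref{lma:tame}, $\PFA$ fails in $V[G]$.
\end{proof}

\section{Preservation of $\PFA$ is not a local property}\label{sec:local}

\begin{thm}\label{thm:nonlocal}
Every model of $\PFA$ has a forcing extension $V$ satisfying $\PFA$ in which there is a countably closed, $(\omega_1+1)$-strategically closed poset $\PP$ of size $\aleph_2$ with the following properties.
\begin{enumerate}[(1)]
\item $\PP$ forces $\PFA$ over $V$.
\item For every regular $\lambda>\omega_2$ there is a forcing extension of $V$, with no new sequences of ordinals of length less than $\lambda$, in which $\PFA$ holds and $\PP$ forces $\neg\PFA$.
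\end{enumerate}
\end{thm}

A $\Sigma_2$ property of $\PP$ is one equivalent to ``$V_\alpha\models\psi(\PP)$ for some $\alpha$'', for some formula $\psi$. All closure properties mentioned in this paper are of this form. If such a property holds in $V$, it still holds in the extension given by (2) when $\lambda$ is large. So we obtain the following.

\begin{cor}
If $\mathrm{ZFC}+\PFA$ is consistent, then no $\Sigma_2$ property of posets is provably equivalent in this theory to preserving $\PFA$. This remains true for countably closed, $(\omega_1+1)$-strategically closed posets of size $\aleph_2$.\qed
\end{cor}

We turn to the proof of Theorem \ref{thm:nonlocal}. Let $V_0\models\PFA$ and $V=V_0[J]$, where $J\subseteq\omega_2$ is generic for ${}^{<\omega_2}2$ and $0\notin J$.

\begin{lma}\label{lma:cohen}
Both $\PFA(J)$ and $\PFA(\omega_2\setminus J)$ hold in $V$.
\end{lma}

\begin{proof}
Work in $V_0$, and let $\dot\QQ$ name a proper poset. Apply Lemma \ref{lma:woodin} to $({}^{<\omega_2}2)*\dot\QQ$, below any given condition and with any given name in $W$. The union of the first coordinates of the resulting filter is a function with domain $\delta_W$. We may extend it by either value at $\delta_W$, and Lemma \ref{lma:lift} applies.
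\end{proof}

Work in $V$, and let $\vec x$ and $X_\delta$ be as in \S\ref{sec:measure}. Call $\delta\in S^2_1$ {\it approachable\/} if it has a cofinal subset of order type $\omega_1$ whose proper initial segments all belong to $X_\delta$. Let $\PP$ consist of the closed bounded subsets of $\omega_2$ each of whose limit points of cofinality $\omega_1$ is approachable or belongs to $J$. It is ordered by end-extension.

This poset is countably closed and has size $\aleph_2$. Player II wins the usual game of length $\omega_1+1$ by adding, at her $\xi$-th turn, a point $\alpha_\xi$ so large that $\{\alpha_\eta\mid\eta<\xi\}\in X_{\alpha_\xi}$. Moreover $\PP$ forces $\PFA$. Indeed, if $\dot\QQ$ names a proper poset, then $\PFA(J)$ applied to $\PP*\dot\QQ$ gives $W$ and $F$ with $\delta_W\in J$, and $\bigcup F_\PP\cup\{\delta_W\}$ is a common extension of $F_\PP$. This proves (1).

For (2), fix $\lambda$. We add a subadditive coloring by a variant of the forcings for indexed squares (see \cite{cfm}, and \cite{lrz} for their interaction with forcing axioms). Its role is to let $\sup(W\cap\lambda)$ determine $\delta_W$ for suitable models $W$.

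For $c:[\gamma]^2\to\omega_2$ and $i<\omega_2$, write $\zeta\leq_i\eta$ if either $\zeta=\eta$, or $\zeta<\eta$ and $c(\zeta,\eta)\leq i$. The coloring $c$ is {\it subadditive\/} if each $\leq_i$ is transitive and the $\leq_i$-predecessors of any point form a $\leq_i$-chain. For $\beta\leq\gamma$ of cofinality $\omega_1$, let
$$
w(\beta)=\min\{i<\omega_2\mid\text{some club subset of $\beta$ is a $\leq_i$-chain}\}.
$$
This is well defined, and is unchanged by forcing which adds no $\omega_1$-sequences, since only clubs of order type $\omega_1$ need be considered.

\begin{dfn}
$\KK$ consists of the subadditive colorings $c:[\alpha+1]^2\to\omega_2$, where $\alpha<\lambda$, such that $w(\beta)\notin J$ for all $\beta\leq\alpha$ of cofinality $\omega_1$. It is ordered by reverse inclusion. We call $\alpha$ the {\it top\/} of $c$.
\end{dfn}

We extend colorings as follows. Let $c$ be subadditive on $[\beta]^2$. Suppose $\seq{b_i\mid i<\omega_2}$ is $\subseteq$-increasing with union $\beta$, and each $b_i$ is a $\leq_i$-chain which is downward closed under $\leq_i$. Then setting $c(\zeta,\beta)=\min\{i\mid\zeta\in b_i\}$ gives a subadditive coloring of $[\beta+1]^2$.

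In particular, let $Y$ be a $\leq_j$-chain such that every $\zeta<\beta$ is at most some member of $Y$. We may take $b_i=\emptyset$ for $i<j$, and the $\leq_i$-downward closure of $Y$ for $i\geq j$. Denote the resulting coloring by $c[Y,j]$. It satisfies $c(\zeta,\beta)\geq j$ for all $\zeta<\beta$, with equality for $\zeta\in Y$.

\begin{lma}\label{lma:Kdist}
$\KK$ adds no new sequences of ordinals of length less than $\lambda$. It adds a coloring of $[\lambda]^2$ which has no unbounded $\leq_i$-chain for any $i<\omega_2$.
\end{lma}

\begin{proof}
We describe a strategy for Player II in the usual Banach-Mazur game of any length less than $\lambda$. She keeps the tops $\beta_\xi$ of her moves a normal sequence and a $\leq_0$-chain. Her first move is arbitrary. At a limit stage $\xi$ she plays $c[\{\beta_\eta\mid\eta<\xi\},0]$, where $c$ is the union of the earlier moves. This is a condition because $0\notin J$.

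At stage $\xi+1$, let $\alpha$ be the top of her opponent's move. She picks any $j$ with $\beta_\xi\leq_j\alpha$, and adds the point $\beta_{\xi+1}=\alpha+1$ using
$$
b_i=\{\zeta\mid\zeta\leq_i\beta_\xi\}\ \text{ for $i<j$},\qquad b_i=\{\zeta\mid\zeta\leq_i\alpha\}\ \text{ for $i\geq j$}.
$$
Then $\beta_\xi\leq_0\beta_{\xi+1}$, and $c(\zeta,\beta_{\xi+1})\geq j$ whenever $\beta_\xi<\zeta\leq\alpha$. This strategy gives the first assertion, and shows that the generic coloring is defined on $[\lambda]^2$.

Suppose some condition forces that $\dot Y$ is an unbounded $\leq_i$-chain. Play below it for $\omega_2+1$ turns. At stage $\xi+1$, let Player I force $\eta_\xi\in\dot Y$ for some $\eta_\xi$ with $\beta_\xi<\eta_\xi\leq\alpha$, where $\alpha$ is the top of his move, and let Player II choose $j\geq\xi$. In a generic extension below the last move, pick $\eta$ in the chain above $\beta_{\omega_2}$, and $i'\geq i$ with $\beta_{\omega_2}\leq_{i'}\eta$. For every $\xi<\omega_2$, both $\eta_\xi$ and $\beta_{\xi+1}$ are $\leq_{i'}$-predecessors of $\eta$. Hence $\xi\leq c(\eta_\xi,\beta_{\xi+1})\leq i'$ for all $\xi<\omega_2$, a contradiction.
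\end{proof}

\begin{lma}\label{lma:KPFA}
$\KK$ forces $\PFA$.
\end{lma}

\begin{proof}
For a nonempty countable chain $A\subseteq\KK$, let $Y_A$ be the set of tops of its members, and let $j_A$ be the least $j$ such that $Y_A$ is a $\leq_j$-chain. Put $\sigma(A)=(\bigcup A)[Y_A,j_A]$. This is a condition, since its top $\sup\{\alpha+1\mid\alpha\in Y_A\}$ does not have cofinality $\omega_1$. Applied to the last move, $\sigma$ is a safe Baire $*$-strategy.

Apply Theorem \ref{thm:play} with $B=\omega_2\setminus J$ and with $\sigma\in W$. By Lemma \ref{lma:lift}, it suffices to find a common extension of $F_\KK=\bigcup_{\xi<\omega_1}A_\xi$, where $\seq{A_\xi\mid\xi<\omega_1}$ is the resulting $\sigma$-play. Let $c=\bigcup F_\KK$, with domain $[\beta]^2$. Each $\sigma(A_\xi)$ lies in $W$ and is compatible with all members of $F_\KK$, so it belongs to $F_\KK$. The tops $\beta_\xi$ of these conditions are therefore below $\beta$, and they form a nondecreasing continuous sequence with supremum $\beta$. So $\mathrm{cf}\,\beta=\omega_1$, and $C=\{\beta_\xi\mid\xi<\omega_1\}$ is club in $\beta$. The values of $c$ on $[C]^2$ lie in $W$, so $C$ is a $\leq_{\delta_W}$-chain.

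Let $i<\delta_W$. By genericity, $F_\KK$ contains the condition with top $0$, and a condition whose top $\alpha$ satisfies $c(0,\alpha)>i$. So for all large $\xi$ we have $j_{A_\xi}>i$, and hence $c(\zeta,\beta_\xi)>i$ for all $\zeta<\beta_\xi$. Thus no club subset of $\beta$ is a $\leq_i$-chain. It follows that $w(\beta)=\delta_W\notin J$, and $c[C,\delta_W]$ is the required condition.
\end{proof}

The last step uses the theorem of Viale and Wei\ss\ \cite[Proposition 3.2 and Theorem 4.8]{vw} that under $\PFA$, for large regular $\chi$, every $x\in H_\chi$ belongs to a {\it guessing\/} $\aleph_1$-model $W\prec H_\chi$. This means that whenever $d$ is a subset of a member of $W$ and $d\cap b\in W$ for all countable $b\in W$, there is $e\in W$ with $e\cap W=d\cap W$. We obtain a long chain from such a model as Lambie-Hanson does in \cite[\S10]{lh}.

\begin{proof}[Proof of Theorem \ref{thm:nonlocal}(2)]
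Let $c$ be the $\KK$-generic coloring, and let $D$ be the club added by $\PP$ over $V[c]$. In view of Lemmata \ref{lma:Kdist} and \ref{lma:KPFA}, it remains to show that $\PFA$ fails in $V[c][D]$. This model has the same $\omega_1$-sequences of ordinals as $V$. Since $|\PP|<\lambda$, each of its unbounded subsets of $\lambda$ contains an unbounded set from $V[c]$. So there is still no unbounded $\leq_i$-chain.

Suppose $\PFA$ holds in $V[c][D]$, and take a guessing $\aleph_1$-model $W$ containing $c$, $D$, $\lambda$ and $\vec x$. Put $\delta=\delta_W$ and $\beta=\sup(W\cap\lambda)$.

We first recall why $W\cap\lambda$ is closed under countable suprema. Let $d\subseteq W\cap\lambda$ have order type $\omega$, and suppose $\sup d\notin W$. For countable $b\in W$, the closure of $b\cap\lambda$ is a subset of $W$, and so $d\cap b$ is finite. Hence $d=e\cap W$ for some $e\subseteq\lambda$ in $W$. The supremum of the first $\omega$ elements of $e$ then belongs to $W$ and equals $\sup d$, a contradiction. It follows that $\delta$ and $\beta$ have cofinality $\omega_1$, and that $W$ includes a club subset $C_0$ of $\beta$.

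Next, $\delta$ is not approachable. Otherwise let $d$ be a witness. Every countable $b\in W$ has $b\cap\omega_2$ bounded in $\delta$, and $X_\delta\subseteq W$, so $d\cap b\in W$. Thus $d=e\cap\delta$ for some $e\subseteq\omega_2$ in $W$. By elementarity $e$ is unbounded in $\omega_2$, and its $\omega_1$-th element lies below $\delta$. This is impossible, as $d$ has order type $\omega_1$. Since $\delta$ is a limit point of $D$, we conclude that $\delta\in J$.

The set $C_0$ is a $\leq_\delta$-chain, and $w(\beta)\notin J$. Therefore $i=w(\beta)<\delta$, and so $i\in W$. Choose a club $C\subseteq C_0$ which is a $\leq_i$-chain, and let $d$ be its $\leq_i$-downward closure. For countable $b\in W$ and $\alpha\in C$ above $\sup(b\cap\lambda)$, we have
$$
d\cap b=\{\zeta\in b\cap\lambda\mid\zeta\leq_i\alpha\}\in W.
$$
So $e\cap W=d\cap W$ for some $e\subseteq\lambda$ in $W$. This set is a $\leq_i$-chain which includes $C$. By elementarity, $e$ is an unbounded $\leq_i$-chain in $\lambda$, and this contradiction completes the proof.
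\end{proof}

\end{document}
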